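\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dual}{\mathbin{\tilde\star}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[The formal model of Berezin-Toeplitz quantization]
{A Short Construction of the Formal Model of Berezin-Toeplitz Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karabegov extended a star product on the tangent bundle of a pseudo-K\"ahler manifold $M$ to formal generalized functions concentrated on the zero section. He showed that an idempotent of the extended algebra cuts out the Berezin-Toeplitz star algebra of $M$. We give a short proof of this theorem. We first construct left and right multiplication by the idempotent, as two projections defined by the bimodule structure alone. One identity between these projections then yields the product, its associativity, its compatibility with the star product, and its uniqueness.
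\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Poisson manifold, and let $C^\infty(M)((\nu))$ be the space of formal Laurent series in $\nu$ with smooth coefficients. A star product on $M$, in the sense of \cite{BFFLS}, is an associative multiplication
\[
   \phi\star\psi=\phi\psi+\sum_{r\geq 1}\nu^r C_r(\phi,\psi)
\]
on this space which has unit $1$, bidifferential coefficients $C_r$, and commutator $i\nu\{\phi,\psi\}$ to first order.

On a compact K\"ahler manifold with a quantum line bundle $L$, a star product arises from operators. If $\Pi$ is the Bergman projector of $L^{\otimes N}$, then the composition of two Toeplitz operators $\Pi\phi\Pi$ and $\Pi\psi\Pi$ expands into Toeplitz operators as $N\to\infty$ (see \cite{BMS}, \cite{Sch}). The expansion defines the Berezin-Toeplitz star product. Karabegov and Schlichenmaier \cite{KSch} located this product in the classification \cite{Sep} of star products with separation of variables. Their description makes sense on every pseudo-K\"ahler manifold.

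In \cite{Model} Karabegov found a formal counterpart of the operator construction. The differential operators on $L^{\otimes N}$ are replaced by a star algebra $\A$ on $TM$. The projector is replaced by an element $\e$ of an $\A$-bimodule $\K$ of singular symbols, which are formal generalized functions supported on the zero section. The main result of \cite{Model} is that $\K$ has an associative product $\bullet$, compatible with the action of $\A$, for which $\e$ is idempotent and the elements $\e\bullet(f*\e)$ form the Berezin-Toeplitz star algebra (Theorem~1 and its Corollary there, with the construction preceding them).

The argument in \cite{Model} computes exactly how the fibre coordinates $\eta,\bar\eta$ of $TM$ act on $\K$. This uses the formal symplectic groupoid of $M$ and a Hochschild coboundary calculation. The product is extended from factorizable elements by formal analytic continuation, and its associativity is checked by a further calculation. The compatibility with $\A$, on which both the associativity and the isomorphism depend, is asserted with an indication of the method. Related constructions appear in \cite{Heat} and \cite{Distr}, but we know of no other proof of the theorem.

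In this paper we prove the whole statement, including compatibility, without these steps. The leading terms of the action already show that
\[
   \K=\{A:\eta*A=0\}\oplus\bar\eta*\K .
\]
This is a formal version of the splitting into $\ker\bar\p$ and the range of $\bar\p^*$. Let $P$ be the projection onto the first summand, and let $P'$ be its analogue for the right action. We show that
\[
   P(F*\e)=P'(\e*F)\qquad\text{for all }F\in\A .
\]
Consequently, one and the same product can be written through $P$ and left multiplications, or through $P'$ and right multiplications. It is well defined because the two expressions agree. It is associative because left operators commute with right ones.

The objects $\A$, $\K$, $\e$ and the statement of the theorem are Karabegov's. We use no lemma of \cite{Model}, only the general facts on star products listed in Section~\ref{S:sep}, which \cite{Model} also assumes. Projecting onto the vectors killed by raising operators along the range of lowering operators is the idea of the extremal projector \cite{AST}. Products defined by inserting such a projector are familiar from double coset algebras \cite{KO}. A different formal Bergman projection, defined by a formal inner product on jets at a point, is used in \cite{CLL}.

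\section{Star products with separation of variables}\label{S:sep}

Let $(M,\omega_{-1})$ be a pseudo-K\"ahler manifold of complex dimension $m$. We may assume that $M$ is connected. A chart is a coordinate ball $U$ with holomorphic coordinates $z^k$. We write $\p_k=\p/\p z^k$ and $\p_{\bar l}=\p/\p\bar z^l$, and we sum over repeated indices. Subscripts $k,p,\bar l$ on a potential denote derivatives. On a chart, $\omega_{-1}=-i\p\bar\p\Phi_{-1}$ for some potential $\Phi_{-1}$. We put $g_{k\bar l}=\p_k\p_{\bar l}\Phi_{-1}$, denote the inverse matrix by $g^{\bar lk}$, and set $g=|\det(g_{k\bar l})|$. All operators are $\C((\nu))$-linear.

Write $L_f$ and $R_f$ for left and right star multiplication by $f$. A star product has separation of variables if $L_a=a$ and $R_b=b$ for local holomorphic $a$ and antiholomorphic $b$. We use the following facts.

\medskip
\noindent(a) (See \cite{Sep}.) Every closed formal $(1,1)$-form $\nu^{-1}\omega_{-1}+\omega_0+\ldots$ determines a unique star product with separation of variables such that
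\[
   L_{\Phi_k}=\p_k+\Phi_k,\qquad R_{\Phi_{\bar l}}=\p_{\bar l}+\Phi_{\bar l}
\]
for each local potential $\Phi$ of the form. All star products with separation of variables arise in this way, and $C_1(\phi,\psi)=g^{\bar lk}\,\p_{\bar l}\phi\,\p_k\psi$. A formal differential operator $X$ commuting with all $\bar z^l$ and $\p_{\bar l}+\Phi_{\bar l}$ equals $L_{X1}$. One commuting with all $z^k$ and $\p_k+\Phi_k$ equals $R_{X1}$.

\medskip
\noindent(b) (See \cite{N}, \cite{Grp}.) The operator $C_r$ of such a product has order at most $r$ in each argument.

\medskip
\noindent(c) (See \cite{Tr}, \cite{Grp}.) The formal Berezin transform of $\star$ is the formal differential operator $B=1+O(\nu)$ with $B(ab)=b\star a$ for $a,b$ as above. In particular, it fixes $a$ and $b$. The equation
\begin{equation}\label{E:dual}
   B(\phi\dual\psi)=B\psi\star B\phi
\end{equation}
defines a star product $\dual$ with separation of variables on $(M,-\omega_{-1})$, called the dual of $\star$. Its dual is $\star$.

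\medskip
\noindent(d) (See \cite{Tr}.) Given a potential $\tilde\Phi$ of the form of $\dual$ on a chart, there is a potential $\Phi$ of the form of $\star$ such that
\begin{equation}\label{E:pot}
   B\tilde\Phi_k=-\Phi_k,\qquad B\tilde\Phi_{\bar l}=-\Phi_{\bar l}.
\end{equation}
The density $e^{\Phi+\tilde\Phi}dz\,d\bar z$ is a trace density of $\star$. Global trace densities exist, and on a connected open set a nonzero trace density is unique up to a formal constant factor.

\medskip
We now fix the products on $M$. Put
\[
   \Psi=\nu^{-1}\Phi_{-1},\qquad \tilde\Phi=-\Psi+\log g .
\]
The form $-i\p\bar\p\tilde\Phi$ is global. From now on $\dual$ is its star product, $\star$ is the dual of $\dual$, $B$ is the Berezin transform of $\star$, and $\Phi$ is given by (d). The product $\phi\star'\psi=\psi\dual\phi$ is the Berezin-Toeplitz star product. By \cite{KSch}, it is the one defined by Toeplitz operators when $M$ is compact K\"ahler and has a quantum line bundle.

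Write any nonzero global trace density of $\star$ as $\e\,\omega_{-1}^m$. By (d), the formal function $\e$ is locally a nonzero formal constant times $e^{\Phi-\Psi}$. Hence
\begin{equation}\label{E:eps}
   \e^{-1}(\p_k+\Psi_k)\,\e=\p_k+\Phi_k,\qquad
   \e^{-1}(\p_{\bar l}+\Psi_{\bar l})\,\e=\p_{\bar l}+\Phi_{\bar l}.
\end{equation}
Nothing below changes if $\e$ is multiplied by a power of $\nu$ and the product $\bullet$ is divided by the same power. We therefore assume that $\e=\e_0+\nu\e_1+\ldots$ with $\e_0$ nowhere zero.

All these data are symmetric under exchanging holomorphic with antiholomorphic variables and reversing the order of factors. The words ``by symmetry'' refer to this exchange.

\section{The star product on the tangent bundle}

Let $\eta^k,\bar\eta^l$ be the fibre coordinates on $TU$, and let $Z$ be the zero section. Following \cite{Model}, consider the potential
\[
   \Xi=\Psi+\Psi_k\eta^k+\Psi_{\bar l}\bar\eta^l+\log g .
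\]
A change of coordinates or of $\Phi_{-1}$ adds a pluriharmonic function to $\Xi$, so $\Xi$ defines a global formal form on $TM$. Let $\mathbf g=(g_{k\bar l})$. In the coordinates $(z,\eta)$, the leading metric tensor of this form and its inverse are given along $Z$ by
\begin{equation}\label{E:metric}
   \begin{pmatrix}\mathbf g&\mathbf g\\ \mathbf g&0\end{pmatrix}
   \qquad\text{and}\qquad
   \begin{pmatrix}0&\mathbf g^{-1}\\ \mathbf g^{-1}&-\mathbf g^{-1}\end{pmatrix}.
\end{equation}
Away from $Z$ only the upper left block of the metric changes, so it is everywhere nondegenerate.

Let $*$ be the corresponding star product. From now on $L$ and $R$ refer to $*$. Over a chart $U$ we put $\A_+=C^\infty(TU)[[\nu]]$ and $\A=\A_+[\nu^{-1}]$, and we regard functions on $U$ as elements of $\A$. Fact (a) gives
\begin{equation}\label{E:gen}
   L_{z^k}=z^k,\quad L_{\eta^k}=\eta^k,\quad
   L_{\Psi_k}=\frac{\p}{\p\eta^k}+\Psi_k,\quad L_{\Xi_k}=\p_k+\Xi_k,
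\end{equation}
together with the symmetric formulas for $R$. Here
\begin{equation}\label{E:xik}
   \Xi_k=\Psi_k+\p_k\log g+\Psi_{kp}\eta^p+\nu^{-1}g_{k\bar l}\bar\eta^l .
\end{equation}

Set $D^k=g^{\bar lk}\p_{\bar l}$ and $\bar D^l=g^{\bar lk}\p_k$. The next formulas are known (see \cite{Model}, \cite{Heat}), and we include a proof.

\begin{lemma}\label{L:lf}
For a formal function $f$ on $U$,
\[
   L_f=\sum_\alpha\frac{D^\alpha f}{\alpha!}\Big(\nu\frac{\p}{\p\eta}\Big)^{\alpha},\qquad
   R_f=\sum_\alpha\frac{\bar D^\alpha f}{\alpha!}\Big(\nu\frac{\p}{\p\bar\eta}\Big)^{\alpha},
\]
where $\alpha$ runs over multi-indices. In particular, $f*h=fh$ for $f,h$ on $U$.
\end{lemma}

\begin{proof}
Put $w_k=\nu\Psi_k$, and let $q$ be a polynomial in $2m$ variables. By (\ref{E:gen}), the operator $q(z,w+\nu\,\p/\p\eta)$ is a left multiplication. It sends $1$ to $q(z,w)$, so it equals $L_{q(z,w)}$. Since $D^kz^p=0$ and $D^kw_p=\delta^k_p$, Taylor's formula gives the first assertion for $f=q(z,w)$.

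The differentials $dz^k,dw_k$ span each complexified cotangent space. So every finite jet at a point is the jet of some $q(z,w)$. At each order in $\nu$ both sides depend only on a finite jet of $f$, and the assertion follows for all $f$. The second formula holds by symmetry.
\end{proof}

Let $\N=\sum_k\A*\eta^k+\sum_l\bar\eta^l*\A$, and write $\equiv$ for congruence modulo $\N$. The dual product appears when one reduces modulo $\N$.

\begin{lemma}\label{L:red}
Every $F\in\A$ is congruent to a formal function on $U$. For a formal function $f$ on $U$,
\[
   f*z^k=z^k\dual f,\qquad f*\Xi_k\equiv-\tilde\Phi_k\dual f .
\]
\end{lemma}

\begin{proof}
By Hadamard's lemma, a smooth $F$ has the form $F|_Z+G_k\eta^k+\bar\eta^lH_l$. Hence $F-F|_Z-G_k*\eta^k-\bar\eta^l*H_l$ lies in $\nu\A_+$. Iterating gives the first assertion.

Both sides of the first formula equal $z^kf$. For the second, Lemma~\ref{L:lf} gives
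\[
   h\eta^p\equiv-\nu D^ph,\qquad h\bar\eta^l\equiv-\nu\bar D^lh
\]
for $h$ on $U$. Also $\nu D^p\Psi_{kp}=\bar D^lg_{k\bar l}=g^{\bar lp}\p_kg_{p\bar l}=\p_k\log g$. By Lemma~\ref{L:lf} and (\ref{E:xik}),
\begin{align*}
   f*\Xi_k&=f\,\Xi_k+\nu(D^pf)\Psi_{kp}\\
   &\equiv f(\Psi_k+\p_k\log g)-\nu D^p(f\Psi_{kp})-\bar D^l(fg_{k\bar l})+\nu(D^pf)\Psi_{kp}\\
   &=f(\Psi_k-\p_k\log g)-\p_kf=-(\p_k+\tilde\Phi_k)f.\qedhere
\end{align*}
\end{proof}

\section{The bimodule of singular symbols}

Let $\K_+$ consist of the series $\sum_{r\geq0}\nu^rA_r$ in which $A_r$ is a smooth family of generalized functions on the fibres of $TM$, supported at the origin and of order at most $r$. The space of singular symbols is $\K=\K_+[\nu^{-1}]$. Over a chart, an element of $\K_+$ is uniquely of the form
\[
   A\Big(z,\bar z,i\nu\frac{\p}{\p\eta},i\nu\frac{\p}{\p\bar\eta}\Big)\,g^{-1}\delta(\eta,\bar\eta),
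   \qquad A\in C^\infty(U)[[\xi,\bar\xi,\nu]].
\]
We identify the element with the series $A$, which is its fibrewise Fourier transform in the sense of \cite{Model}. The expression $g^{-1}\delta(\eta,\bar\eta)$ does not depend on the coordinates, and $\xi,\bar\xi$ transform as fibre coordinates on $T^*M$. Operators on $TU$ act on the series by the rules
\begin{equation}\label{E:four}
   \nu\frac{\p}{\p\eta^k}\mapsto-i\xi_k,\qquad
   \eta^k\mapsto-i\nu\frac{\p}{\p\xi_k},\qquad
   \p_k\mapsto\p_k-\p_k\log g
\end{equation}
and the symmetric ones. A function on $TU$ acts through its Taylor series along $Z$.

Give $\xi_k,\bar\xi_l$ weight $1$, and give $\nu$ weight $3$. The weight of a series is the least weight of its terms. The space $\K_+$ is complete in the resulting topology. We write $O(d)$ for an operator that raises weight by at least $d$. Then $\nu\,\p/\p\eta$ and $\nu\,\p/\p\bar\eta$ are $O(1)$, the coordinates $\eta,\bar\eta$ are $O(2)$, and $\nu\p_k$, $\nu\p_{\bar l}$ are $O(3)$. We call an operator on $\K_+$ differential if each coefficient of the image is a finite sum of differential operators on $U$ applied to coefficients of the argument.

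By (b), the terms $\nu^rC_r(F,\cdot)$ and $\nu^rC_r(\cdot,F)$ of the product $*$ are $O(r)$ for smooth $F$. So for $F\in\A_+$ the operators $L_F$ and $R_F$ preserve $\K_+$, are differential, and are $O(0)$. The associativity of $*$ is an identity between formal differential operators, so it makes $\K$ an $\A$-bimodule. We denote both actions by $*$.

Put $x^l=ig^{\bar lk}\xi_k$ and $y^k=ig^{\bar lk}\bar\xi_l$. These can replace $\xi,\bar\xi$ as formal variables. By (\ref{E:metric}), the vector field $C_1(\bar\eta^l,\cdot)$ equals $g^{\bar lk}(\p_k-\p/\p\eta^k)$ along $Z$. Therefore
\begin{equation}\label{E:lead}
   L_{\bar\eta^l}=x^l+O(2),\qquad\text{and by symmetry}\qquad R_{\eta^k}=y^k+O(2).
\end{equation}
By Lemma~\ref{L:lf}, for $f$ on $U$ the operators $L_f$ and $R_f$ multiply a series by
\[
   S(f)=e^{-i\xi_kD^k}f\qquad\text{and}\qquad T(f)=e^{-i\bar\xi_l\bar D^l}f,
\]
respectively.

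Let $\K_0\subset\K$ consist of the series independent of $\xi$ and $\bar\xi$. We write its elements as $\Q_u=u\e$, where $u$ is a formal function on $U$, and we regard $\e=\Q_1$ as an element of $\K_0$. The coordinates $\eta,\bar\eta$ annihilate $\K_0$ under pointwise multiplication. Thus (\ref{E:gen}), (\ref{E:xik}) and (\ref{E:four}) show that $L_{\Xi_k}$ acts on $\K_0$ as $\p_k+\Psi_k$. With (\ref{E:eps}) and symmetry this gives
\begin{equation}\label{E:onQ}
\begin{aligned}
   z^k*\Q_u&=\Q_{z^k\star u},&\qquad \Xi_k*\Q_u&=\Q_{\Phi_k\star u},\\
   \Q_u*\bar z^l&=\Q_{u\star\bar z^l},& \Q_u*\Xi_{\bar l}&=\Q_{u\star\Phi_{\bar l}}.
\end{aligned}
\end{equation}

\begin{lemma}\label{L:dense}
The finite sums of elements $\phi*\e*\psi=S(\phi)T(\psi)\e$, with $\phi,\psi\in C^\infty(U)[[\nu]]$, are dense in $\K_+$.
\end{lemma}

\begin{proof}
The set of these sums contains $\e$. It is stable under multiplication by $\nu$, by $S(f)=f+O(1)$ for smooth $f$, and by
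\[
   T(\bar z^l)-S(\bar z^l)=x^l+O(2),\qquad S(z^k)-T(z^k)=y^k+O(2).
\]
Since $\e_0$ does not vanish, every term $\nu^rf\,x^\alpha y^\beta$ is the part of lowest weight of such a sum. Density follows by induction on the weight.
\end{proof}

\section{Two projections}

Introduce the subspaces
\[
   \Hc=\{A\in\K:\eta^k*A=0\ \text{for all }k\},\quad
   \Hc'=\{A\in\K:A*\bar\eta^l=0\ \text{for all }l\}.
\]
By (\ref{E:four}), they consist of the series independent of $\xi$ and of $\bar\xi$, respectively. So $\Hc\cap\Hc'=\K_0$.

\begin{lemma}\label{L:proj}
There are direct sum decompositions
\[
   \K=\Hc\oplus\sum_l\bar\eta^l*\K,\qquad \K=\Hc'\oplus\sum_k\K*\eta^k .
\]
The associated projections $P$ onto $\Hc$ and $P'$ onto $\Hc'$ preserve $\K_+$, are differential and $O(0)$, and do not depend on the coordinates. For $F,G\in\A$, each of $P,L_F$ commutes with each of $P',R_G$.
\end{lemma}

\begin{proof}
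Expand $A\in\K_+$ as $\sum_\alpha x^\alpha A_\alpha$ with $A_\alpha\in\Hc$, and put
\[
   \Theta A=\sum_\alpha\bar\eta^\alpha*A_\alpha .
\]
By (\ref{E:lead}), the series converges and $\Theta=1+O(1)$. A geometric series therefore gives an inverse of $\Theta$, which is differential and $O(0)$. Extend $\Theta$ to $\K$ by linearity.

The operator $\Theta$ is the identity on $\Hc$. Since the $\bar\eta^l$ commute in $\A$, it also satisfies $\Theta x^l=L_{\bar\eta^l}\Theta$. So $\Theta$ carries the obvious decomposition $\K=\Hc\oplus\sum_lx^l\K$ to the first decomposition of the lemma, and $PA=(\Theta^{-1}A)|_{\xi=0}$. The second decomposition and the properties of $P'$ follow by symmetry.

A change of coordinates replaces $\eta^k$ by $a^k_p*\eta^p$ and $\bar\eta^l$ by $\bar\eta^q*\overline{a^l_q}$, where $(a^k_p)$ is an invertible holomorphic matrix. This changes none of the four summands.

Both summands of the first decomposition are right submodules, so $P$ commutes with every $R_G$. Likewise, $P'$ commutes with every $L_F$. Finally, the summands of the second decomposition are built from kernels and ranges of right multiplications. Thus $P$ preserves them and commutes with $P'$.
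\end{proof}

The following lemma is the central step.

\begin{lemma}\label{L:key}
Let $f,u$ be formal functions on $U$, and let $F\in\A$ satisfy $F\equiv f$. Then
\[
   P(F*\Q_u)=\Q_{Bf\star u},\qquad P'(\Q_u*F)=\Q_{u\star Bf}.
\]
\end{lemma}

\begin{proof}
For any $F\in\A$, the operator $PL_F$ commutes with right multiplications, so it maps $\K_0$ into $\Hc\cap\Hc'=\K_0$. Hence $P(F*\Q_u)=\Q_{Xu}$ for a formal differential operator $X$. By the second line of (\ref{E:onQ}), $X$ commutes with $\bar z^l$ and $\p_{\bar l}+\Phi_{\bar l}$. Fact (a) gives
\begin{equation}\label{E:tau}
   P(F*\Q_u)=\Q_{\tau(F)\star u},\qquad\text{where}\quad \Q_{\tau(F)}=P(F*\e).
\end{equation}
The map $\tau$ vanishes on $\N$, because $\eta^k*\e=0$ and $P(\bar\eta^l*\K)=0$. It remains to show that $\tau(f)=Bf$ for $f$ on $U$.

By (\ref{E:onQ}), $z^k*\e=\Q_{z^k}$ and $\Xi_k*\e=\Q_{\Phi_k}$. So (\ref{E:tau}) gives
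\[
   \tau(f*z^k)=\tau(f)\star z^k,\qquad \tau(f*\Xi_k)=\tau(f)\star\Phi_k .
\]
By Lemma~\ref{L:red} and (\ref{E:pot}), these equations say that
\[
   \tau(\phi\dual f)=\tau(f)\star B\phi\qquad\text{for }\phi=z^k\text{ and }\phi=\tilde\Phi_k .
\]
In view of (\ref{E:dual}), the map $f\mapsto B^{-1}\tau(f)$ therefore commutes with $z^k$ and $\p_k+\tilde\Phi_k$. It is a formal differential operator, since $\tau(f)=\e^{-1}P(S(f)\e)$, and it fixes $1$. By (a) applied to $\dual$, it is the identity. The formula for $P'$ follows by symmetry.
\end{proof}

Take $u=1$. By Lemma~\ref{L:red}, for every $F\in\A$ we obtain
\begin{equation}\label{E:key}
   P(F*\e)=P'(\e*F).
\end{equation}
We denote this element by $\T_F$. For $f$ on $U$ we have $\T_f=\Q_{Bf}$.

\section{The product and the Toeplitz elements}

By a product on $\K$ we mean a $\C((\nu))$-bilinear operation that is defined over every open subset of $M$, commutes with restrictions, and is continuous on $\K_+\times\K_+$. We call it compatible with $*$ if
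\begin{equation}\label{E:comp}
\begin{gathered}
   (F*A)\bullet A'=F*(A\bullet A'),\qquad A\bullet(A'*F)=(A\bullet A')*F,\\
   (A*F)\bullet A'=A\bullet(F*A')
\end{gathered}
\end{equation}
for all $F\in\A$ and $A,A'\in\K$. An associative compatible product extends $*$ to an associative multiplication on $\A\oplus\K$.

\begin{theorem}\label{T:main}
There is a unique product $\bullet$ on $\K$ such that, on every chart,
\begin{equation}\label{E:bullet}
   S(\phi_1)T(\psi_1)\e\bullet S(\phi_2)T(\psi_2)\e=S(\phi_1)\,B(\psi_1\phi_2)\,T(\psi_2)\,\e .
\end{equation}
It is associative and compatible with $*$, and $\e$ is idempotent. The map $f\mapsto\Q_f$ is an isomorphism of $(C^\infty(M)((\nu)),\star)$ onto $(\K_0,\bullet)$.
\end{theorem}

\begin{proof}
We work first over a chart. Consider finite sums $A=\sum_iF_i*\e*G_i$ and $A'=\sum_jF'_j*\e*G'_j$ with all $F_i,G_i,F'_j,G'_j$ in $\A_+$. By Lemma~\ref{L:proj} and (\ref{E:key}),
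\begin{equation}\label{E:three}
   \sum_iF_i*P(G_i*A')=\sum_{i,j}F_i*\T_{G_i*F'_j}*G'_j=\sum_jP'(A*F'_j)*G'_j .
\end{equation}
The left side does not depend on how $A'$ is written as a sum, and the right side does not depend on how $A$ is written. We may therefore define $A\bullet A'$ to be the common value.

The left side of (\ref{E:three}) has weight at least that of $A'$, and the right side has weight at least that of $A$. So, by Lemma~\ref{L:dense}, the operation extends by continuity to $\K_+$, and then by linearity to $\K$. For all $A\in\K$ and $F,G\in\A$ we then have
\begin{equation}\label{E:ops}
   (F*\e*G)\bullet A=L_FPL_GA,\qquad A\bullet(F*\e*G)=R_GP'R_FA .
\end{equation}
The projection $P$ commutes with restrictions and does not depend on the coordinates. Hence the operations on different charts glue to a product over $M$. Formula (\ref{E:bullet}) is a special case of (\ref{E:three}), since $\psi_1*\phi_2=\psi_1\phi_2$. It determines the product by Lemma~\ref{L:dense}.

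On finite sums, all three conditions (\ref{E:comp}) can be read off the middle term of (\ref{E:three}). The two operators in (\ref{E:ops}) commute by Lemma~\ref{L:proj}, for any choices of $F$ and $G$ in each. This means that $A_1\bullet(A\bullet A_2)=(A_1\bullet A)\bullet A_2$ whenever $A_1,A_2$ are finite sums. Compatibility and associativity follow in general by continuity.

By (\ref{E:ops}), left multiplication by $\e$ is $P$. Thus $\e\bullet\e=\e$ and $\Q_{Bf}=\e\bullet(f*\e)$. Using associativity and Lemma~\ref{L:key}, we get
\[
   \Q_{Bf}\bullet\Q_u=\e\bullet\big((f*\e)\bullet\Q_u\big)=P(f*\Q_u)=\Q_{Bf\star u}.
\]
Since $B$ is invertible, the bijection $f\mapsto\Q_f$ is multiplicative.
\end{proof}

In \cite{Model} the product is defined by (\ref{E:bullet}) and extended by a formula that involves finitely many derivatives at each order in $\nu$. That extension is continuous, so it is the product of Theorem~\ref{T:main}.

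\begin{corollary}
The Toeplitz elements
\[
   \T_f=\e\bullet(f*\e)=(\e*f)\bullet\e
\]
form the algebra $\K_0=\e\bullet\K\bullet\e$. The map $f\mapsto\T_f$ is an isomorphism of the Berezin-Toeplitz star algebra $(C^\infty(M)((\nu)),\star')$ onto this algebra.
\end{corollary}

\begin{proof}
By (\ref{E:ops}), the displayed formula is (\ref{E:key}), and $\e\bullet\K\bullet\e=PP'\K=\K_0$. We have $\T_f=\Q_{Bf}$, and $B$ is an isomorphism from $\star'$ to $\star$ by (\ref{E:dual}).
\end{proof}

It is also shown in \cite{Model} that compatibility forces the choice of $\star$ and $\e$, provided that the product is associative, its unit on $\K_0$ is an invertible function, and the induced operations are differential. Lemma~\ref{L:key} gives this converse without those assumptions.

\begin{theorem}
Let $\diamond$ be a product on $\K$ compatible with $*$. Suppose that $e\in\K_0$ acts as a two-sided unit on $\K_0$ over every chart. Then $e=c\,\e$ and $\diamond=c^{-1}\bullet$ for a nonzero $c\in\C((\nu))$.
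\end{theorem}

\begin{proof}
For $F\in\A$, Lemma~\ref{L:proj} gives $F*e=P(F*e)+\bar\eta^l*A_l$ for some $A_l\in\K$, and $P(F*e)\in\K_0$. Since $e\diamond(\bar\eta^l*A_l)=(e*\bar\eta^l)\diamond A_l=0$, compatibility and symmetry yield
\[
   P(F*e)=e\diamond(F*e)=(e*F)\diamond e=P'(e*F).
\]
Write $e=\Q_c$. By Lemma~\ref{L:key}, $Bf\star c=c\star Bf$ for all $f$, so $c$ is central. The leading coefficient of a central element Poisson commutes with all functions and is therefore constant. By induction $c\in\C((\nu))$, and clearly $c\neq0$. Now
\[
   (F*e*G)\diamond(F'*e*G')=F*P(G*F'*e)*G'.
\]
Comparing with (\ref{E:three}) and applying Lemma~\ref{L:dense}, we find $\diamond=c^{-1}\bullet$.
\end{proof}

{\it Remark.} Two further topics of \cite{Model} are not needed for the theorem and are not revisited here. One is the derivation of $*$ from symbols of differential operators on $L^{\otimes N}$. The other is the choice of the constant factor in $\e$ that matches the canonical traces on $TM$ and $M$. The results above hold for every choice of that factor.

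\end{document}
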